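\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\aclq}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\sev}[1]{\langle #1\rangle}
\newcommand{\bw}{{\textstyle\bigwedge^{2}}}

\begin{document}

\begin{abstract}
Blossier and Jimenez proved that a CM-trivial structure interpretable in Baudisch's group can fail the canonical base property. We give a short proof of their theorem. The derivations that it requires are obtained from a Morley rank count, without codes or case analysis.
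\end{abstract}

\title[CM-triviality and the Canonical Base Property]{A Short Proof that CM-triviality Does Not Imply the Canonical Base Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Forking in a stable theory is at its simplest when the theory is one-based, so that the canonical base of a stationary type is algebraic over any single realization. This article is about two weakenings of that condition.

The first is CM-triviality, which Hrushovski isolated in the study of his new strongly minimal set \cite{Hr}. It comes right after one-basedness in Pillay's ample hierarchy, and it prevents the interpretation of an infinite field \cite{Pi00}. The second is the \emph{canonical base property} (CBP), which grew out of work of Pillay and Ziegler \cite{PZ} and was named by Moosa and Pillay \cite{MP}. It asks that, over a realization, the canonical base be almost internal to the types of Lascar rank one.

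The first finite rank structure without the CBP is due to Hrushovski, Palac\'in and Pillay \cite{HPP}. It is an additive cover of the complex field, on which the derivations of the field act as automorphisms. Loesch \cite{Lo} studied further covers of this kind. Blossier and Jimenez \cite{BJ} replaced the field by Baudisch's $2$-nilpotent Lie algebra \cite{Ba96,Ba09}, and obtained an uncountably categorical, CM-trivial structure without the CBP. Loesch and Palac\'in \cite{LP} later gave CM-trivial examples among pure groups and rings, again using Baudisch's algebra and automorphisms induced by derivations.

Most of the work in \cite{BJ} goes into extending a derivation from a finite self-sufficient subspace to the whole algebra. For each minimal extension, the authors build a free candidate solution and distinguish three cases, according to how it sits with respect to Baudisch's amalgamation classes. One of the cases depends on the codes used in the collapse. A further induction keeps the subspaces generated by the domain and the image self-sufficient.

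We prove the theorem of Blossier and Jimenez, for the same structures, without any of these steps. Let $V$ and $Z$ be the two homogeneous components of Baudisch's algebra; both are strongly minimal groups. Extending a derivation to $n$ new generators subject to $m$ new relations amounts to finding a preimage under a definable homomorphism $V^n\to Z^m$. The predimension shows that the kernel has Morley rank at most $n-m$. So the homomorphism is onto, and the extension exists. The resulting Theorem \ref{extension} is stronger than its counterpart in \cite{BJ}, as it assumes nothing about the image of the derivation.

The cover and its automorphisms are taken from \cite{BJ}, which follows \cite{HPP}. The comparison of coefficients in Lemma \ref{bound} is a form of a computation made in \cite[Section 3]{BJ} for the free candidate solution; we apply it to a derivation that already exists. To contradict the CBP we use a family of lines in place of the stabilizer argument of \cite{BJ}. This adapts the direct argument of \cite[Section 3.2]{HPP}, and graphs of multiplication maps play a similar role in \cite[Section 2]{LP}. Theorem \ref{extension} also has an analogue for strong extensions of exponential fields, due to Kirby \cite{Ki}. What is new here is the rank count.

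Section 2 records what we need about Baudisch's algebra. Derivations are extended in Section 3, and the main result, Theorem \ref{main}, is proved in Section 4.

\section{Preliminaries}

We use basic stability theory as in \cite{Pi96}, in particular the fact that Morley rank is finite and additive in an uncountably categorical theory. For a finite set $A$, we write $\RM(A/B)$ for the Morley rank over $B$ of a tuple enumerating $A$. Linear span and linear dimension are denoted by $\sev{\cdot}$ and $\ldim$.

\subsection{$2$-nilpotent graded Lie algebras}

Let $V$ be a vector space over a finite field $\F_q$, let $R(V)$ be a subspace of $\bw V$, and put $Z=\bw V/R(V)$. Then $V\oplus Z$ is a $2$-nilpotent graded Lie algebra: $Z$ is central, and for $x,y\in V$ the bracket $[x,y]$ is the class of $x\wedge y$. The language has symbols for the vector space operations, the bracket, and the subspaces $V$ and $Z$.

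The space of \emph{relations} of a subspace $A\subseteq V$ is $R(A)=R(V)\cap\bw A$. If $A$ is finite, its \emph{predimension} is
\[\delta(A)=\ldim A-\ldim R(A).\]

\begin{definition}
Let $A$ be a subspace of $V$. A linear map $f:A\to V$ induces a linear map
\[\tilde f:\bw A\to\bw V,\qquad x\wedge y\mapsto f(x)\wedge y+x\wedge f(y).\]
We call $f$ a \emph{derivation on $A$} if $\tilde f(R(A))\subseteq R(V)$. Equivalently, for all $x_i,y_i\in A$,
\[\sum_i[x_i,y_i]=0\quad\Longrightarrow\quad\sum_i\big([f(x_i),y_i]+[x_i,f(y_i)]\big)=0.\]
\end{definition}

The derivations on $V$ are thus the restrictions of the graded derivations of the Lie algebra $V\oplus Z$.

\subsection{Baudisch's group}

Baudisch's construction depends on a finite field $\F_q$ with $q>2$, and on a function $\mu$ that controls the collapse (a \emph{good map}). Fix any such $q$ and $\mu$, and let $M=V\oplus Z$ be the resulting countable rich Lie algebra, denoted by $M_\mu$ in \cite{BJ}. When $q$ is prime, $M$ is interpretable in Baudisch's group $G$: here $Z$ is the center of $G$, $V=G/Z$, and the bracket is the commutator map. We use only the following properties of $M$.

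\begin{fact}[Baudisch \cite{Ba96,Ba09}]\label{baudisch}\leavevmode
\begin{enumerate}
\item $M$ is countable and saturated. Its theory is uncountably categorical and CM-trivial, $M$ has Morley rank $2$, and $V$ is strongly minimal.
\item If $a,b\in V$ are linearly independent, then $[a,b]\neq0$.
\item For every finite subspace $A$ of $V$,
\[\RM(A)=\min\{\delta(A') : A'\text{ a finite subspace of }V\text{ containing }A\}.\]
\end{enumerate}
\end{fact}

\begin{remark}
Item (3) is the usual statement that, after the collapse, the geometry of the predimension is that of algebraic closure. We recall how it follows from richness and strong minimality. Write $d(A)$ for the minimum. We have $d(0)=0$, and adding a vector $a$ to $A$ raises $d$ by $0$ or $1$, so it suffices to see that $d$ goes up exactly when $a\notin\acl(A)$. We may replace $A$ by its self-sufficient closure, which is algebraic over $A$ and gives the same values of $d$. Then $d$ goes up exactly when $A+\sev a$ is a proper extension of $A$ which is self-sufficient in $V$ and has no new relation. By richness there are infinitely many such $a$, and by back-and-forth they form one orbit under $\Aut(M/A)$. Since $V$ is strongly minimal and $M$ is saturated, this orbit is $V\setminus\acl(A)$.
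\end{remark}

We call a subspace $A\subseteq V$ \emph{strong} if it is finite and $\delta(A)=\RM(A)$. By (3), the strong subspaces are the finite self-sufficient ones, and:
\begin{itemize}
\item $\RM(A)\leq\delta(A)$ for every finite subspace $A$;
\item if $B$ is strong, then $\delta(B)\leq\delta(A)$ for every finite subspace $A\supseteq B$;
\item every finite subspace $A$ lies in a strong subspace $A'\subseteq\acl(A)$. Indeed, if $A'$ attains the minimum in (3), then $\RM(A)\leq\RM(A')\leq\delta(A')=\RM(A)$.
\end{itemize}

\begin{lemma}\label{center}
The group $Z$ is connected of Morley rank $1$. For every nonzero $b\in V$, the homomorphism $[\,\cdot\,,b]:V\to Z$ is onto, with kernel $\sev b$.
\end{lemma}

\begin{proof}
We have $\RM(Z)=\RM(M)-\RM(V)=1$. The kernel is $\sev b$ by Fact \ref{baudisch}(2). Hence $[V,b]$ is connected of rank $1$, and so equals the connected component of $Z$. As the subgroups $[V,b]$ generate $Z$, each of them is $Z$.
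\end{proof}

\section{Extending Derivations}

We first bound the rank of a derivation that vanishes on a strong subspace.

\begin{lemma}\label{bound}
Let $B\subseteq A$ be strong subspaces, and let $h$ be a derivation on $A$ that vanishes on $B$. Then $\RM(h(A)/A)\leq\delta(A)-\delta(B)$.
\end{lemma}

\begin{proof}
Put $A'=h^{-1}(A)$ and $C=A+h(A)$, so that $B\subseteq A'\subseteq A\subseteq C$. Choose a basis $a_1,\ldots,a_k$ of $A$ whose first $l$ vectors span $A'$. Then
\[a_1,\ldots,a_k,\ h(a_{l+1}),\ldots,h(a_k)\]
is a basis of $C$. In particular,
\begin{equation}\label{generators}
\ldim C-\ldim A=\ldim A-\ldim A'.
\end{equation}

Let $\omega=\sum_{i<j}\lambda_{ij}\,a_i\wedge a_j\in\bw A$, and expand
\[\tilde h(\omega)=\sum_{i<j}\lambda_{ij}\big(a_i\wedge h(a_j)-a_j\wedge h(a_i)\big)\]
in the corresponding basis of $\bw C$. For $i<j$ and $l<j$, the coefficient of $a_i\wedge h(a_j)$ is $\lambda_{ij}$. So $\tilde h(\omega)\in\bw A$ implies $\omega\in\bw A'$. Since $h$ is a derivation, $\tilde h$ induces a linear map $R(A)\to R(C)/R(A)$, and we have just seen that its kernel is contained in $R(A')$. Therefore
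\begin{equation}\label{relations}
\ldim R(C)-\ldim R(A)\geq\ldim R(A)-\ldim R(A').
\end{equation}

Subtracting \eqref{relations} from \eqref{generators} gives $\delta(C)-\delta(A)\leq\delta(A)-\delta(A')$. As $A$ and $B$ are strong, we conclude that
\[\RM(h(A)/A)=\RM(C)-\RM(A)\leq\delta(C)-\delta(A)\leq\delta(A)-\delta(B).\qedhere\]
\end{proof}

This upper bound is enough to produce derivations.

\begin{theorem}\label{extension}
Every derivation $f$ on a strong subspace $B$ extends to a derivation on $V$.
\end{theorem}

\begin{proof}
The countable space $V$ is the union of an increasing sequence of strong subspaces starting with $B$. So it suffices to extend $f$ to a strong subspace $A\supseteq B$.

Let $a_1,\ldots,a_n$ be a basis of $A$ over $B$, and $\omega_1,\ldots,\omega_m$ a basis of $R(A)$ over $R(B)$. Thus $\delta(A)-\delta(B)=n-m$. For a linear map $g:A\to V$, let $\Phi(g)\in Z^m$ be the tuple of the classes of $\tilde g(\omega_1),\ldots,\tilde g(\omega_m)$ modulo $R(V)$. The map $\Phi$ is additive. Moreover, if the restriction of $g$ to $B$ is a derivation, then $g$ is a derivation if and only if $\Phi(g)=0$.

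Let $H$ be the group of linear maps $h:A\to V$ that vanish on $B$. We identify it with $V^n$ by $h\mapsto(h(a_1),\ldots,h(a_n))$. Each coordinate of $\Phi(h)$ is a sum of brackets of the $h(a_i)$ with fixed elements of $A$, so $\Phi|_H:V^n\to Z^m$ is an $A$-definable homomorphism. By Lemma \ref{bound}, every element of its kernel has rank at most $n-m$ over $A$. Since $M$ is saturated, the kernel has Morley rank at most $n-m$, and hence the image has Morley rank at least $m$. But $Z^m$ is connected of rank $m$ by Lemma \ref{center}, so $\Phi(H)=Z^m$.

Now let $g:A\to V$ be any linear extension of $f$, and choose $h\in H$ with $\Phi(h)=\Phi(g)$. Then $g-h$ is a derivation on $A$ extending $f$.
\end{proof}

\begin{cor}\label{many}
Let $X\subseteq V$ be finite, $a\in V\setminus\acl(X)$ and $e\in V$. There is a derivation on $V$ that vanishes on $X$ and sends $a$ to $e$.
\end{cor}

\begin{proof}
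Take a strong subspace $B$ with $X\subseteq B\subseteq\acl(X)$, and put $A=B+\sev a$. Then
\[\delta(A)\leq\delta(B)+1=\RM(B)+1=\RM(A)\leq\delta(A).\]
So $A$ is strong and $R(A)=R(B)$. Hence the linear map on $A$ that vanishes on $B$ and sends $a$ to $e$ is a derivation, and Theorem \ref{extension} applies.
\end{proof}

\section{Failure of the CBP in the Cover}

In the following definitions, tuples and parameters may be imaginary.

\begin{definition}
A stationary type $p$ over $A$ is \emph{almost internal} to a family $\mathcal P$ of partial types if there are $D\supseteq A$, a realization $a$ of $p$ independent from $D$ over $A$, and a tuple $e$ of realizations of members of $\mathcal P$ based on $D$, such that $a\in\acl(D,e)$.

A theory of finite Morley rank has the \emph{CBP} if, over any set of parameters, whenever $b=\Cb(\stp(a/b))$, the type $\stp(b/a)$ is almost internal to the family of types of Lascar rank one.
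\end{definition}

\begin{definition}
A stable theory is \emph{CM-trivial} if, whenever $A\subseteq B$ and $\aclq(c,A)\cap\aclq(B)=\aclq(A)$, the canonical base of $\stp(c/A)$ is algebraic over that of $\stp(c/B)$.
\end{definition}

We now recall the structure $N$ of \cite[Section 4]{BJ}. Put $S=V^2$ and $U=Z^2$, with coordinatewise addition, and define a biadditive map $S\times S\to U$ by
\[[(a,u),(b,v)]=\big([a,b],\ [u,b]+[a,v]\big).\]
The structure $N$ has two sorts. One is $M$, with all its structure; in $N$, we write $P$ for its subset $V$. The other is $S$, equipped with:
\begin{itemize}
\item its addition;
\item the map $\pi:S\to P$ given by $\pi(a,u)=a$;
\item the action of $P$ on $S$ given by $e*(a,u)=(a,u+e)$;
\item for each $n$, the relation $T_n\subseteq S^{2n}$ given by $\sum_{i=1}^n[s_i,t_i]=0$.
\end{itemize}

\begin{lemma}\label{basic}
The structure $N$ is interpretable in $M$, saturated, uncountably categorical and CM-trivial. A stationary type that is almost internal to the types of Lascar rank one is almost $P$-internal.
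\end{lemma}

\begin{proof}
As $N$ is interpreted in $M$ without parameters, it is saturated and $\omega$-stable, and $P$ is strongly minimal in $N$. Every element of $Z$ is a bracket of elements of $P$, and $P$ acts regularly on each fiber of $\pi$. So a proper elementary extension of a model always enlarges $P$, which gives uncountable categoricity. In particular, every stationary type of Lascar rank one is nonorthogonal to $P$, hence almost $P$-internal, and the last assertion follows. Finally, $N$ is a reduct of $M$ with the imaginary sort $V^2$ added. N\"ubling \cite{Nu} proved that a reduct of a stable CM-trivial theory of finite Lascar rank is CM-trivial.
\end{proof}

\begin{lemma}\label{division}
If $x\in S$ and $\pi(x)\neq0$, then $[\,\cdot\,,x]:S\to U$ is onto, with fibers of size $q^2$. The group $U$ and the bracket $S\times S\to U$ are $\emptyset$-definable in $N^{\mathrm{eq}}$.
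\end{lemma}

\begin{proof}
Write $x=(b,v)$. The equation $[(a,u),x]=(z_1,z_2)$ says that $[a,b]=z_1$ and $[u,b]=z_2-[a,v]$. By Lemma \ref{center}, there are $q$ choices for $a$, and then $q$ choices for $u$. It follows that $U$ is the quotient of $S\times S$ by the equivalence relation $[s,t]=[s',t']$. This relation is defined by $T_2$, and the addition of $U$ by $T_3$.
\end{proof}

Derivations enter only through the next proposition.

\begin{prop}\label{noninternal}
If $s\in S$ and $\pi(s)\notin\acl(\emptyset)$, then $\stp(s)$ is not almost $P$-internal.
\end{prop}

\begin{proof}
Given a derivation $f$ on $V$, let $\sigma_f$ be the identity on $M$ and send $(a,u)\in S$ to $(a,u+f(a))$. This map respects $+$, $\pi$ and $*$, and has inverse $\sigma_{-f}$. If $\sum_i[(a_i,u_i),(b_i,v_i)]=0$, then $\sum_i[a_i,b_i]=0$, and applying $\sigma_f$ to the arguments changes the second coordinate of the sum by
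\[\sum_i\big([f(a_i),b_i]+[a_i,f(b_i)]\big)=0.\]
So $\sigma_f$ preserves each $T_n$, and is an automorphism of $N$.

Suppose that $\stp(s)$ is almost $P$-internal. By saturation, there is a finite set $D$ of real elements of $N$, independent from $s$, with $s\in\acl(D\cup P)$. Put $X=\pi(D\cap S)$. By independence, $\pi(s)$ is not algebraic over $X$ in $N$, and a fortiori not in $M$. For each $e\in P$, Corollary \ref{many} gives a derivation $f$ that vanishes on $X$ and sends $\pi(s)$ to $e$. Then $\sigma_f$ fixes $D\cup P$ pointwise and sends $s$ to $e*s$. Thus $s$ has infinitely many conjugates over $D\cup P$, a contradiction.
\end{proof}

It remains to make a generic element of $S$ algebraic over a canonical base. We take it to be the slope of a line in $S\times U$.

\begin{theorem}[Blossier and Jimenez]\label{main}
For every $q>2$ and every good map $\mu$, the structure $N$ is interpretable in Baudisch's Lie algebra, is uncountably categorical and CM-trivial, and does not have the CBP.
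\end{theorem}

\begin{proof}
By Lemma \ref{basic}, only the last assertion needs proof. Work in a monster model, over an arbitrary small set of parameters which we omit from the notation. Choose independent generic elements $s,x\in S$ and $z\in U$, and put
\[y=[s,x]+z,\qquad b=\Cb(\stp(x,y/s,z)).\]
Note that $b=\Cb(\stp(x,y/b))$. Since $\pi$ is a surjective homomorphism, $\pi(s)$ and $\pi(x)$ are generic in $P$.

We claim that $s\in\acl(b)$. Let $(x',y')$ realize $\stp(x,y/s,z)$, independently from $(x,y)$ over $s,z$. As $\pi(x)\notin\acl(s,z)$, we have $\pi(x-x')\neq0$. Moreover
\[[s,x-x']=y-y',\]
so $s\in\acl(x,y,x',y')$ by Lemma \ref{division}. But $(x,y,x',y')$ is independent from $(s,z)$ over the canonical base $b$. The claim follows.

On the other hand, $y$ is a translate of $z$ by $[s,x]$, so it is generic in $U$ over $s,x$. Hence $s$ is independent from $(x,y)$. Almost internality is invariant under parallelism, so Proposition \ref{noninternal} shows that $\stp(s/x,y)$ is not almost $P$-internal. As $s\in\acl(b)$, neither is $\stp(b/x,y)$. By Lemma \ref{basic}, the CBP fails.
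\end{proof}

In particular, $N$ interprets no infinite field, and when $q$ is prime it is interpretable in Baudisch's group.

\end{document}
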